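\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\Law}{\mathscr L}
\newcommand{\Pk}{\mathscr P_k}
\newcommand{\K}{\mathscr K}
\newcommand{\C}{\mathscr C}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\tilde L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{\bf A Short Proof of Well-Posedness for Singular McKean-Vlasov SDEs with Distribution Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a logarithmic stability estimate and a single contraction on a short time interval, we reprove the two main theorems of Huang and Wang on singular McKean-Vlasov SDEs with distribution dependent noise. Variation distances are estimated through maximal regularity, with no parametrix expansion and no heat kernel bounds. The second theorem is obtained as stated. The first is false as stated when the Lipschitz part of the drift is unbounded. We give a counterexample, and prove all its conclusions once the local integrability of the coefficients is measured along the flow of that part. This is no restriction when that part is bounded.
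\end{abstract}

\section{Introduction}

Fix $T>0$ and $k\ge1$. We study the McKean-Vlasov SDE
\begin{equation}\label{E}
\dd X_t=b_t(X_t,\Law_{X_t})\,\dd t+\sigma_t(X_t,\Law_{X_t})\,\dd W_t,\qquad t\in[0,T],
\end{equation}
on $\R^d$. Here $W$ is an $m$-dimensional Brownian motion on a complete filtered space $(\Omega,\{\F_t\},\PP)$, and $\Law_\xi$ is the law of $\xi$. The coefficients are measurable on $[0,T]\times\R^d\times\Pk$, where $\Pk$ is the set of probability measures with $\|\mu\|_k:=\mu(|\cdot|^k)^{1/k}<\infty$.

If $\sigma$ does not depend on the law, singular drifts can be treated by the transformations of Zvonkin and Girsanov; see \cite{Ren}. Law dependent noise was treated in \cite{CF,Zhao} under conditions on the linear functional derivative of $\sigma$. Huang and Wang \cite{HW} asked only for Lipschitz continuity in a Wasserstein distance. Their proof nests two fixed point problems, constructs invariant sets with the help of Girsanov's theorem, and uses a stochastic Gronwall inequality. For drifts that are Lipschitz in a variation distance, it also expands the transition density in a parametrix series.

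The closest later arguments are in \cite{GL,HRW}. Both run a single fixed point argument on top of a stability estimate, as we do. Galeati and Ling \cite{GL} consider coefficients in global $L^q(L^p)$ spaces, and prove stability by a stopping time decomposition. Huang, Ren and Wang \cite{HRW} assume a H\"older continuous diffusion matrix. They use a stochastic Gronwall inequality and, for variation distances, pointwise gradient bounds on heat kernels.

The proof given here needs only It\^o's formula and the $L^q(L^p)$ theory of equations without law dependence. It rests on three observations.
\begin{itemize}
\item On a short interval, Zvonkin's transformation removes the drift entirely. The \emph{logarithm} of the distance between two transformed solutions then has exponential moments, and this gives all the stability estimates at once.
\item For the contraction, the variation distance is needed only in an \emph{integral norm in time}. In that form it is dual to the maximal regularity estimate already used for Zvonkin's transformation.
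\item The one bound on the gradient of the density that we need follows by comparing the solution with its own \emph{translate}.
\end{itemize}
The logarithmic functional is due to Crippa and De Lellis \cite{CD}, and was used for SDEs by Champagnat and Jabin \cite{CJ}. The duality is in the spirit of the uniqueness proof of Stroock and Varadhan \cite{SV}. Other borrowed steps are credited where they occur.

Let $\W_k$ be the Wasserstein distance of order $k$, and put
$$\|\mu-\nu\|_{var}:=\sup_{|f|\le1}|\mu(f)-\nu(f)|,\qquad \|\mu-\nu\|_{k,var}:=\sup_{|f|\le1+|\cdot|^k}|\mu(f)-\nu(f)|.$$
Solutions of \eqref{E} are required to satisfy $\Law_{X_\cdot}\in C([0,T];\Pk)$, with continuity in $\W_k$. The equation is \emph{well-posed for distributions in $\Pk$} if existence and uniqueness hold, both strongly and weakly, for every initial law $\gamma\in\Pk$. We then write $P_t^*\gamma:=\Law_{X_t}$. As in \cite{XXZZ}, the space $\tL^q_p(t)$ is defined by the norm
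\begin{equation}\label{norm}
\|f\|_{\tL^q_p(t)}:=\sup_{z\in\R^d}\bigg(\int_0^t\|1_{B(z,1)}f(s,\cdot)\|_{L^p}^q\,\dd s\bigg)^{1/q},
\end{equation}
and $\K:=\{(p,q):p,q>2,\ \frac dp+\frac2q<1\}$. The following two assumptions are those of \cite{HW}.

\begin{enumerate}
\item[$(A_0)$] There are $K>0$, $K_0\ge0$, $l\ge1$, pairs $(p_i,q_i)\in\K$ and functions $1\le f_i\in\tL^{q_i}_{p_i}(T)$, $0\le i\le l$, with the following properties.
\item[(1)] The matrix $a:=\sigma\sigma^*$ satisfies $\|a\|_\infty+\|a^{-1}\|_\infty\le K$. It is uniformly continuous in $x$, uniformly in $(t,\mu)$.
\item[(2)] $\sigma$ is weakly differentiable in $x$, and there is a locally bounded field $b^{(1)}_t(x)$, $K$-Lipschitz in $x$, such that
$$\|\nabla\sigma_t(x,\mu)\|\le\sum_{i=1}^lf_i(t,x),\qquad |b_t(x,\mu)-b^{(1)}_t(x)|\le f_0(t,x)+K_0\|\mu\|_k.$$
\item[$(A_1)$] With $g:=\sum_{i=0}^lf_i$,
$$\|\sigma_t(x,\mu)-\sigma_t(x,\nu)\|+|b_t(x,\mu)-b_t(x,\nu)|\le g(t,x)\,\W_k(\mu,\nu).$$
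\end{enumerate}

These assumptions alone do not imply uniqueness, as Section 4 shows. Let $\vartheta_t$ be the flow of $b^{(1)}$, that is, $\partial_t\vartheta_t=b^{(1)}_t(\vartheta_t)$ and $\vartheta_0=\mathrm{id}$. We ask that the balls in \eqref{norm} may be moved along this flow:
\begin{equation}\label{flow}
(t,x)\mapsto f_i(t,\vartheta_t(x))\ \text{ belongs to }\ \tL^{q_i}_{p_i}(T),\qquad0\le i\le l.
\end{equation}

\begin{thm}\label{T1}
Assume $(A_0)$, $(A_1)$ and \eqref{flow}.
\begin{enumerate}
\item[$(1)$] Equation \eqref{E} is well-posed for distributions in $\Pk$. For each $j\ge k$ there is $c(j)>0$ such that every solution satisfies
\begin{equation}\label{mom}
\E\Big[\sup_{t\le T}|X_t|^j\,\Big|\,\F_0\Big]\le c(j)\big\{1+|X_0|^j+(\E|X_0|^k)^{j/k}\big\}.
\end{equation}
\item[$(2)$] For $N>0$ and $j\ge k$ there is $C_{j,N}>0$ such that any two solutions with $\E|X_0^i|^k\le N$, $i=1,2$, satisfy
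\begin{equation}\label{lip}
\E\Big[\sup_{t\le T}|X^1_t-X^2_t|^j\,\Big|\,\F_0\Big]\le C_{j,N}\big\{|X^1_0-X^2_0|^j+(\E|X^1_0-X^2_0|^k)^{j/k}\big\}.
\end{equation}
In particular, if $\gamma^i(|\cdot|^k)\le N$ for $i=1,2$, then
\begin{equation}\label{lipW}
\sup_{t\le T}\W_k(P_t^*\gamma^1,P_t^*\gamma^2)\le2C_{k,N}\W_k(\gamma^1,\gamma^2).
\end{equation}
If $K_0=0$, the constants do not depend on $N$.
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.} This is \cite[Theorem 1.1]{HW} with \eqref{flow} added. Condition \eqref{flow} follows from $(A_0)$ when $b^{(1)}$ is bounded. It holds for every $b^{(1)}$ when the norms of the $f_i$ remain finite with the supremum in \eqref{norm} taken inside the time integral. This covers time independent $f_i$, and $f_i\in L^{q_i}([0,T];L^{p_i})+L^\infty$. Without \eqref{flow}, both parts of the theorem fail (Theorem \ref{T3}), so the statement printed in \cite{HW} cannot be proved in full.

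\medskip
The next assumption allows the drift to depend on the law through the weighted variation distance.

\begin{enumerate}
\item[$(A_2)$] $b^{(1)}=0$, and for some $\kappa\ge0$,
\begin{align*}
&|b_t(x,\mu)-b_t(x,\nu)|\le g(t,x)\big\{\W_k(\mu,\nu)+\kappa\|\mu-\nu\|_{k,var}\big\},\\
&\|\sigma_t(x,\mu)-\sigma_t(y,\nu)\|\le K\big(|x-y|+\W_k(\mu,\nu)\big),\\
&\|\sigma_t(x,\mu)-\sigma_t(y,\mu)-\sigma_t(x,\nu)+\sigma_t(y,\nu)\|\le K|x-y|\,\W_k(\mu,\nu).
\end{align*}
\end{enumerate}

\begin{thm}\label{T2}
Under $(A_0)$ and $(A_2)$, the conclusions of Theorem $\ref{T1}(1)$ hold. If $\kappa=0$, then for each $N\ge1$ there is $C(N)>0$ such that
\begin{equation}\label{TV}
\|P_t^*\gamma^1-P_t^*\gamma^2\|_{var}\le\frac{C(N)}{\sqrt t}\,\W_k(\gamma^1,\gamma^2),\qquad t\in(0,T],\ \ \|\gamma^1\|_k\vee\|\gamma^2\|_k\le N.
\end{equation}
If also $K_0=0$, the constant does not depend on $N$.
\end{thm}

\paragraph{Remark 1.2.} This is \cite[Theorem 1.2]{HW}, unchanged. Our proof of its first assertion uses less than $(A_2)$. The two conditions on $\sigma$ can be replaced by $\|\sigma_t(x,\mu)-\sigma_t(x,\nu)\|\le g(t,x)\W_k(\mu,\nu)$, and $b^{(1)}=0$ by \eqref{flow}.

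\medskip
Sections 2 and 3 prove the two theorems, and Section 4 contains the counterexample. We do not treat the extension to reflecting SDEs in \cite{HW}.

\section{Proof of Theorem \ref{T1}}

We freeze the law in both coefficients at once, and show that the resulting map is a contraction on a short time interval. A change of variables in the last step removes $b^{(1)}$. Until then we assume $b^{(1)}=0$.

We work on an interval of length $\tau\le1\wedge T$, which we shift to $[0,\tau]$, and we omit $\tau$ from the norms. For $R\ge1$, call a pair $(b,\sigma)$ of functions of $(t,x)$ \emph{$R$-admissible} if $\sigma$ obeys the bounds in $(A_0)$ and $|b|\le Rf_0$. Its SDE and generator are
\begin{equation}\label{S}
\dd X_t=b_t(X_t)\,\dd t+\sigma_t(X_t)\,\dd W_t,\qquad L:=\tfrac12\tr(a\nabla^2)+b\cdot\nabla.
\end{equation}
For $\mu\in C([0,\tau];\Pk)$, put $S(\mu):=\sup_t\|\mu_t\|_k$. The frozen pair $(b_t(\cdot,\mu_t),\sigma_t(\cdot,\mu_t))$ is admissible with $R=1+K_0S(\mu)$, and we denote its solution by $X^\mu$.

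Constants $C$, and the meaning of ``small $\tau$'', may depend on $R$ and on the data in the assumptions. They do not depend on the position of the interval, and $C$ does not depend on $\tau$. We write $\|\xi\|_{j|0}:=\E[|\xi|^j\,|\,\F_0]^{1/j}$.

We quote three standard facts about admissible pairs. They will be used for finitely many exponents, so one $\delta>0$ serves throughout.

\begin{enumerate}
\item[(F1)] \emph{The SDE} (\cite[Theorem 1.1 and Section 4]{XXZZ}, \cite[Theorem 2.1]{Ren}). Equation \eqref{S} is strongly and weakly well-posed. For $p,q>1$ with $\frac dp+\frac2q<2$, Krylov's estimate holds:
\begin{equation}\label{Kr}
\E\Big[\int_s^\tau|\varphi_t|(X_t)\,\dd t\,\Big|\,\F_s\Big]\le C\tau^{3\delta}\|\varphi\|_{\tL^q_p},\qquad s\in[0,\tau].
\end{equation}
It\^o's formula applies to $u_t(X_t)$ if $u,\nabla u$ are bounded and $\partial_tu,\nabla^2u\in\tL^q_p$ for some $(p,q)\in\K$.

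\item[(F2)] \emph{The PDE} (\cite[Theorem 3.1]{XXZZ}). Let $(p,q)=(p_0,q_0)$, or let $b=0$ and $(p,q)\in\K$. For $\varphi\in\tL^q_p$, the problem $(\partial_t+L)u=-\varphi$, $u_\tau=0$, has a solution with $\nabla u_t$ continuous and
$$\|\partial_tu\|_{\tL^q_p}+\|\nabla^2u\|_{\tL^q_p}\le C\|\varphi\|_{\tL^q_p},\qquad\|u\|_\infty+\|\nabla u\|_\infty\le C\tau^\delta\|\varphi\|_{\tL^q_p}.$$
If $b=0$, the first estimate holds for all $p,q>1$ (step (i) of the proof given there).

\item[(F3)] \emph{The maximal function} (\cite[Lemma 2.1]{XXZZ}). The local Hardy--Littlewood operator $\mathcal M$ is bounded on $\tL^q_p$ for $p,q>1$. If $f$ is bounded and weakly differentiable, then for $x,y$ outside a null set,
$$|f(x)-f(y)|\le C|x-y|\big(\|f\|_\infty+\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big).$$
\end{enumerate}

The power of $\tau$ in \eqref{Kr} comes from lowering $q$ slightly and using H\"older's inequality in time. The one in (F2) comes from applying the quoted theorem to $\e^{-\lambda(\tau-t)}u_t$ with $\lambda=1/\tau$, followed by Sobolev embedding. By \eqref{Kr}, the process $(t,X_t)$ spends no time in Lebesgue null sets. We also recall Khasminskii's lemma. If $A_t=\int_0^t\xi_s\,\dd s$ with $\xi\ge0$ progressive, then
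\begin{equation}\label{Kh}
\E[A_\tau-A_s\,|\,\F_s]\le c\ \text{ for all }s\quad\Longrightarrow\quad\E[A_\tau^n\,|\,\F_0]\le n!\,c^n\ \text{ for all }n\in\mathbb N.
\end{equation}

Finally, choose $\alpha\in(0,\frac12)$ with $\frac d{p_i}+\frac2{q_i}\le1-2\alpha$ for all $i$, and set
$$p_*:=\frac{2d}\alpha,\qquad r:=\frac2{1-\alpha},\qquad r':=\frac2{1+\alpha}.$$
Then $r$ and $r'$ are conjugate, $r'<2$ and $(p_*,r)\in\K$. By H\"older's inequality, \eqref{Kr} applies to the product of a function in $\tL^{q_i}_{p_i}$ with a function in any $\tL^{q_j}_{p_j}$, in $\tL^r_{p_*}$, or in $\tL^{r'}_{p_*}$.

\begin{lem}\label{L1}
There are $\tau_0>0$ and constants $c_j$, $j\ge1$, all independent of $\mu$, such that for $\tau\le\tau_0$,
\begin{equation}\label{inc}
\Big\|\sup_{t\le\tau}|X^\mu_t-X^\mu_0|\Big\|_{j|0}\le c_j+\tfrac12S(\mu).
\end{equation}
Consequently, \eqref{mom} holds for every solution of \eqref{E}, on any interval $[0,T']\subset[0,T]$ where it is defined.
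\end{lem}

\begin{proof}
Write $X=X^\mu$, and let $(b,\sigma)$ be the frozen pair. Let $u$ solve the driftless equation $\partial_tu+\frac12\tr(a\nabla^2u)=-f_0$, $u_\tau=0$. By (F2) we can choose $\tau_0$, independent of $\mu$, so that $\|u\|_\infty+\|\nabla u\|_\infty\le\frac12$ and $4K_0\tau_0\le1$. Put $I:=\int_0^\tau|b_t(X_t)|\,\dd t<\infty$. It\^o's formula for $u_t(X_t)$ gives
$$I-\tfrac14S(\mu)\le\int_0^\tau f_0(t,X_t)\,\dd t\le\tfrac12+\tfrac12I+M_\tau,$$
where $M$ is a martingale with $\langle M\rangle_\tau\le K$. Thus $I\le1+2M_\tau+\frac12S(\mu)$. Since $\sigma$ is bounded, the BDG inequality gives \eqref{inc}.

Now let $X$ solve \eqref{E}, and take $\mu=\Law_{X_\cdot}$. With $j=k$, \eqref{inc} gives
$$S(\mu)\le2(\|\mu_0\|_k+c_k).$$
So the right side of \eqref{inc} is at most $c_j+c_k+\|\mu_0\|_k$. Apply these two bounds on consecutive intervals of length at most $\tau_0$, and add the increments. This gives \eqref{mom}.
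\end{proof}

The next lemma is the main step. In this section it is used only with $h=1$.

\begin{lem}\label{L2}
Let $X^1,X^2$ solve \eqref{S} for $R$-admissible pairs $(b^1,\sigma^1)$, $(b^2,\sigma^2)$. Suppose that for some $\eps\ge0$ and some function $h\ge0$ of time,
\begin{equation}\label{close}
\|\sigma^1-\sigma^2\|\le\eps g,\qquad|b^1-b^2|\le\eps hg,\qquad\|h\|_{L^{r'}(0,\tau)}\le1.
\end{equation}
Then for each $j\ge1$ and all small $\tau$, depending also on $j$,
\begin{equation}\label{stab}
\Big\|\sup_{t\le\tau}|X^1_t-X^2_t|\Big\|_{j|0}\le6\big(|X^1_0-X^2_0|+\tau^\delta\eps\big).
\end{equation}
\end{lem}

\begin{proof}
We may assume $\eps>0$. Let $u$ solve $(\partial_t+L^1)u=-b^1$, $u_\tau=0$, with $\tau$ so small that $\|\nabla u\|_\infty\le\frac12$. Zvonkin's map \cite{Zv} $\Theta:=\mathrm{id}+u$ satisfies $(\partial_t+L^1)\Theta=0$. The process $Z_t:=\Theta_t(X^1_t)-\Theta_t(X^2_t)$ obeys $\frac12|X^1-X^2|\le|Z|\le\frac32|X^1-X^2|$ and
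$$\dd Z=\beta\,\dd t+\Sigma\,\dd W,\qquad\beta:=(L^1-L^2)\Theta(X^2),\quad\Sigma:=(\nabla\Theta\,\sigma^1)(X^1)-(\nabla\Theta\,\sigma^2)(X^2).$$
Put $F:=\mathcal M(g+\|\nabla^2u\|)\ge1$. By \eqref{close} and (F3),
$$|\beta|\le C\eps\,\{g(h+\|\nabla^2u\|)\}(X^2),\qquad\|\Sigma\|_{HS}\le C|Z|\{F(X^1)+F(X^2)\}+C\eps g(X^2).$$

Let $\eta:=\tau^\delta\eps$. By It\^o's formula,
\begin{equation}\label{log}
\log\frac{|Z_t|^2+\eta^2}{|Z_0|^2+\eta^2}\le A_t+M_t,\qquad A_t:=\int_0^t\Big(\frac{|\beta|}\eta+\frac{\|\Sigma\|_{HS}^2}{|Z|^2+\eta^2}\Big)\dd s,
\end{equation}
where $\dd M=2\langle Z,\Sigma\,\dd W\rangle/(|Z|^2+\eta^2)$, so that $\langle M\rangle\le4A$. The integrand of $A$ is at most
$$C\tau^{-2\delta}\Big(\{g(h+g+\|\nabla^2u\|)\}(X^2)+F(X^1)^2+F(X^2)^2\Big).$$
Hence \eqref{Kr} gives $\E[A_\tau-A_s|\F_s]\le C\tau^\delta$. By \eqref{Kh}, $\E[\e^{6j^2A_\tau}|\F_0]\le2$ for small $\tau$.

The process $\mathcal E:=\exp(2jM-2j^2\langle M\rangle)$ is a positive supermartingale. Thus $\PP(\sup\mathcal E\ge x|\F_0)\le1/x$, and so $\E[\sup\mathcal E^{1/2}|\F_0]\le2$. Since $\e^{j(A+M)/2}\le\mathcal E^{1/4}\e^{3j^2A}$, the Cauchy--Schwarz inequality and \eqref{log} give
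$$\E\Big[\sup_{t\le\tau}(|Z_t|^2+\eta^2)^{j/2}\,\Big|\,\F_0\Big]\le2(|Z_0|^2+\eta^2)^{j/2}.$$
This implies \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) \emph{Well-posedness.} Fix $X_0$ with law $\gamma\in\Pk$. By Lemma \ref{L1} there is $\Lambda\ge\|\gamma\|_k$ that bounds $\|\Law_{X_t}\|_k$ for every solution with initial law $\gamma$. For $\tau\le\tau_0$, the set
$$\C:=\big\{\mu\in C([0,\tau];\Pk):\ \mu_0=\gamma,\ S(\mu)\le2(\Lambda+c_k)\big\}$$
is complete under $\sup_t\W_k$. Start $X^\mu$ from $X_0$, and put $\Phi\mu:=\Law_{X^\mu_\cdot}$. By \eqref{inc} and dominated convergence, $\Phi$ maps $\C$ into itself. All frozen pairs from $\C$ are admissible with one $R$, which depends only on $\Lambda$. By $(A_1)$ and Lemma \ref{L2},
$$\sup_{t\le\tau}\W_k\big((\Phi\mu)_t,(\Phi\nu)_t\big)\le6\tau^\delta\sup_{t\le\tau}\W_k(\mu_t,\nu_t).$$
So for small $\tau$, depending only on $\Lambda$, the map $\Phi$ has a unique fixed point $\mu$. Then $X^\mu$ solves \eqref{E} on $[0,\tau]$. Conversely, the marginal laws of any strong or weak solution lie in $\C$ and form a fixed point. That solution therefore solves the equation frozen at $\mu$, and (F1) gives pathwise and weak uniqueness.

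The law at time $\tau$ again has norm at most $\Lambda$. We may thus continue with the same step $\tau$ until we reach $T$. With Lemma \ref{L1}, this proves (1).

(b) \emph{Dependence on the initial value.} By \eqref{mom}, the frozen pairs of the two solutions are admissible with $R$ depending only on $N$, and with $R=1$ if $K_0=0$. Take $\tau$ small enough for Lemma \ref{L2} with both exponents $j$ and $k$, and such that $12\tau^\delta\le1$. Put
$$D_t:=(\E|X^1_t-X^2_t|^k)^{1/k},\qquad\eps:=\sup_{t\le\tau}D_t<\infty.$$
By $(A_1)$, \eqref{close} holds with $h=1$. Then \eqref{stab} with exponent $k$ gives $\eps\le6D_0+\eps/2$, that is, $\eps\le12D_0$. Using \eqref{stab} with exponent $j$, we obtain
$$D_\tau\le12D_0,\qquad\Big\|\sup_{t\le\tau}|X^1_t-X^2_t|\Big\|_{j|0}\le6\big(|X^1_0-X^2_0|+D_0\big).$$
Iterating over finitely many intervals gives \eqref{lip}, and we may take $C_{j,N}\ge1$. For \eqref{lipW}, take $j=k$ and couple the initial values optimally.

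(c) \emph{Removal of $b^{(1)}$.} We use the change of variables of \cite{ZY}. Let $B_t$ be the convolution of $b^{(1)}_t$ with a fixed smooth, compactly supported probability density. Then $B-b^{(1)}$ and all spatial derivatives of $B$ are bounded. Let $\theta_t$ be the flow of $B$, and $\psi_t:=\theta_t^{-1}$. The first two derivatives of $\theta_t$ and $\psi_t$ are bounded, as is $\theta_t(0)$, and $(\partial_t+B\cdot\nabla)\psi=0$. By It\^o's formula, $X$ solves \eqref{E} if and only if $\psi_t(X_t)$ solves it with the coefficients
\begin{align*}
\bar\sigma_t(y,\nu)&:=\nabla\psi_t(x)\,\sigma_t(x,\mu),\\
\bar b_t(y,\nu)&:=\nabla\psi_t(x)\{b_t(x,\mu)-B_t(x)\}+\tfrac12\tr\{a_t(x,\mu)\nabla^2\}\psi_t(x),
\end{align*}
where $x=\theta_t(y)$ and $\mu=\nu\circ\theta_t^{-1}$. The maps $\theta_t$ change $|x-x'|$, $1+|x|$, $\W_k$ and $\|\cdot\|_{k,var}$ by at most constant factors. So the new coefficients satisfy the bounds in $(A_0)$ and $(A_1)$ with $\bar b^{(1)}=0$, $\bar K_0=CK_0$ and $\bar f_i(t,y)=Cf_i(t,\theta_t(y))$.

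It remains to check that $\bar f_i\in\tL^{q_i}_{p_i}(T)$. By Gronwall's inequality, $\theta_t-\vartheta_t$ is bounded. Hence $\theta_t=\vartheta_t\circ\chi_t$, where the maps $\chi_t$ are uniformly bi-Lipschitz and $|\chi_t-\mathrm{id}|\le C$. Composition with such maps preserves $\tL^q_p(T)$: change variables, and cover $B(z,1+C)$ by finitely many unit balls. So \eqref{flow} gives the claim. Steps (a) and (b) now apply to $\psi_t(X_t)$, and their conclusions pass back to $X$.
\end{proof}

If $b^{(1)}$ is bounded, then $\vartheta_t$ is itself a map of the type $\chi_t$. In general, $\vartheta_t$ is bi-Lipschitz and sends unit balls into balls of bounded radius. These two facts justify the sufficient conditions in Remark 1.1.

\section{Proof of Theorem \ref{T2}}

We keep the conventions of Section 2.

\subsection{Variation estimates by duality}

Let $w(x):=(1+|x|^2)^{k/2}$, so that $|\nabla w|+\|\nabla^2w\|\le Cw$ and $1+|x|^k\le2w(x)$.

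\begin{lem}\label{L3}
In the setting of Lemma $\ref{L2}$, suppose that $X^1_0=X^2_0$ has law $\gamma\in\Pk$. Then for small $\tau$,
$$\bigg(\int_0^\tau\|\Law_{X^1_t}-\Law_{X^2_t}\|_{k,var}^{r'}\,\dd t\bigg)^{1/r'}\le C\tau^\delta\gamma(w)\,\eps.$$
\end{lem}

\begin{proof}
By \eqref{Kr}, \eqref{Kh} and the BDG inequality, $\sup_t|X^i_t-X^i_0|$ has bounded conditional moments of every order. Hence $\|\sup_tw(X^i_t)\|_{2|0}\le Cw(X^i_0)$. The conditional Cauchy--Schwarz inequality and \eqref{Kh} then give, for the exponents in \eqref{Kr},
\begin{equation}\label{wKr}
\E\int_0^\tau(w|\varphi_t|)(X^i_t)\,\dd t\le C\tau^\delta\gamma(w)\|\varphi\|_{\tL^q_p}.
\end{equation}
Define
$$\Delta(\varphi):=\E\int_0^\tau\big\{(w\varphi_t)(X^1_t)-(w\varphi_t)(X^2_t)\big\}\,\dd t.$$
Let $D$ be the supremum of $|\Delta|$ over the union of the unit balls of $\tL^r_{p_*}$ and $\tL^{q_0}_{p_0}$. It is finite by \eqref{wKr}.

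For $\varphi$ in either ball, let $u$ solve $\partial_tu+\frac12\tr(a^1\nabla^2u)=-\varphi$, $u_\tau=0$. Then
$$(\partial_t+L^1)(wu)=w(\tilde\varphi-\varphi),\qquad\tilde\varphi:=b^1\cdot\nabla u+w^{-1}\big(\langle a^1\nabla w,\nabla u\rangle+uL^1w\big).$$
By (F2), $|\tilde\varphi|\le C\tau^\delta f_0$, so $|\Delta(\tilde\varphi)|\le C\tau^\delta D$. Apply It\^o's formula to $wu$ along $X^1$ and along $X^2$. The boundary terms agree, and the stochastic integrals have mean zero because $\E\sup_tw(X^i_t)<\infty$. Subtracting, we get
$$\Delta(\varphi)=\Delta(\tilde\varphi)+\E\int_0^\tau(L^1-L^2)(wu)(t,X^2_t)\,\dd t.$$
By \eqref{close}, $|(L^1-L^2)(wu)|\le C\eps wg(1+h+\|\nabla^2u\|)$. So \eqref{wKr} gives $D\le C\tau^\delta(D+\gamma(w)\eps)$. For small $\tau$, it follows that $D\le C\tau^\delta\gamma(w)\eps$.

Finally, let $\varsigma(t,x)=\pm1$ be the sign of the measure $(\Law_{X^1_t}-\Law_{X^2_t})(\dd x)\,\dd t$. For $0\le\zeta\in L^r(0,\tau)$,
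$$\int_0^\tau\zeta(t)\|\Law_{X^1_t}-\Law_{X^2_t}\|_{k,var}\,\dd t\le2\Delta(\zeta\varsigma)\le CD\|\zeta\|_{L^r}.$$
The lemma follows by duality.
\end{proof}

Lemma \ref{L3} suffices for well-posedness. The next two lemmas are needed only for \eqref{TV}. The first is a known gradient estimate \cite{XXZZ}. We deduce it from Lemma \ref{L2} by the usual variance argument for reverse Poincar\'e inequalities \cite{BGL}.

Let $P_{s,t}$ be the transition operators of \eqref{S}. For $f\in C_c^\infty(\R^d)$, let $u$ be given by (F2) on $[0,t]$ with source $Lf$. By It\^o's formula,
\begin{equation}\label{U}
U_s:=P_{s,t}f=f+u_s,\qquad(\partial_s+L)U=0.
\end{equation}
In particular, $\nabla U$ is bounded and continuous in $x$, and $\nabla^2U\in\tL^{q_0}_{p_0}$.

\begin{lem}\label{L4}
For an $R$-admissible pair, small $\tau$ and bounded measurable $f$, the function $P_{s,t}f$ is Lipschitz with constant $C(t-s)^{-1/2}\|f\|_\infty$, for $0\le s<t\le\tau$.
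\end{lem}

\begin{proof}
The variation norm is determined by test functions in $C_c^\infty$, so we may take $f\in C_c^\infty$. Let $X^x$ start from $x$ at time $s$, and let $s<s'<t$. Then $U_s(x)-U_s(y)=\E[U_{s'}(X^x_{s'})-U_{s'}(X^y_{s'})]$. By Lemma \ref{L2} with $\eps=0$ and $j=2$,
$$\frac{|U_s(x)-U_s(y)|^2}{|x-y|^2}\le36\,\E\int_0^1|\nabla U_{s'}|^2\big(X^x_{s'}+\lambda(X^y_{s'}-X^x_{s'})\big)\,\dd\lambda.$$
Letting $y\to x$ gives $|\nabla U_s(x)|^2\le36\,\E|\nabla U_{s'}|^2(X^x_{s'})$. On the other hand, It\^o's isometry for the martingale $U(X^x)$ gives
$$\E\int_s^t|\nabla U_{s'}|^2(X^x_{s'})\,\dd s'\le K\|f\|_\infty^2.$$
Integrating the previous inequality in $s'$ finishes the proof.
\end{proof}

The second lemma replaces the heat kernel bounds of \cite{HW,HRW}. A related estimate for additive functionals of negative regularity is in \cite[Section 2.1]{GL}.

\begin{lem}\label{L5}
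Let $X$ solve \eqref{S} for an $R$-admissible pair with $\sigma$ $K$-Lipschitz in $x$, and let $\tau$ be small. Suppose that $\varphi$ is bounded, $\nabla\varphi\in\tL^{q_0}_{p_0}$ and $|\varphi_s|\le(\tau-s)^{-1/2}$. Then
$$\Big|\E\int_0^\tau\nabla\varphi_s(X_s)\,\dd s\Big|\le C,$$
where $C$ does not depend on $\varphi$ or on $X_0$.
\end{lem}

\begin{proof}
Let $v$ solve $\partial_sv+\frac12\tr(a\nabla^2v)=-\varphi$, $v_\tau=0$, as in (F2) with exponents $(p_*,r)$. Then $v_0=\int_0^\tau P^0_{0,s}\varphi_s\,\dd s$, where $P^0$ belongs to the pair $(0,\sigma)$. By Lemma \ref{L4}, and by (F2) with exponents $(p_*,r')$,
$$\|\nabla v_0\|_\infty\le C\int_0^\tau\frac{\dd s}{\sqrt{s(\tau-s)}}=C\pi,\qquad\|\nabla^2v\|_{\tL^{r'}_{p_*}}\le C.$$
The second bound uses $r'<2$.

For $z\in\R^d$, write $T_zf:=f(\cdot+z)-f$. Then
$$(\partial_s+L)T_zv=-T_z\varphi+Q,\qquad Q:=b\cdot T_z\nabla v-\tfrac12\tr\{(T_za)\nabla^2v(\cdot+z)\}.$$
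Since $a$ is Lipschitz, almost everywhere
$$|Q|\le C|z|\Big(f_0\int_0^1\|\nabla^2v\|(\cdot+\lambda z)\,\dd\lambda+\|\nabla^2v\|(\cdot+z)\Big).$$
The norms \eqref{norm} are translation invariant. So It\^o's formula and \eqref{Kr} give
$$\Big|\E\int_0^\tau T_z\varphi_s(X_s)\,\dd s\Big|\le\E|T_zv_0(X_0)|+\E\int_0^\tau|Q_s|(X_s)\,\dd s\le C|z|.$$
Divide by $|z|$, and let $z\to0$ along a coordinate axis. The difference quotients converge almost everywhere and are bounded in $\tL^{q_0}_{p_0}$. By \eqref{Kr} applied to their squares, their values along $X$ are bounded in $L^2(\dd s\otimes\PP)$, hence uniformly integrable. We may therefore pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

After multiplying the $f_i$ by a constant, $(A_2)$ gives $\|\sigma_t(x,\mu)-\sigma_t(x,\nu)\|\le g\W_k(\mu,\nu)$. If $\kappa=0$, it likewise gives $(A_1)$.

(a) \emph{Well-posedness.} Lemma \ref{L1} uses only $(A_0)$, so \eqref{mom} holds. Take $\Lambda$, $\C$ and $\Phi$ as in the proof of Theorem \ref{T1}, and give $\C$ the metric
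$$\rho(\mu,\nu):=\sup_{t\le\tau}\W_k(\mu_t,\nu_t)+\bigg(\int_0^\tau\|\mu_t-\nu_t\|_{k,var}^{r'}\,\dd t\bigg)^{1/r'}.$$
It is complete by Fatou's lemma, because $\|\cdot\|_{k,var}$ is lower semicontinuous under weak convergence. For $\mu\ne\nu$ in $\C$, the frozen pairs satisfy \eqref{close} with
$$\eps:=(1+\kappa)\rho(\mu,\nu),\qquad h(t):=\eps^{-1}\big\{\W_k(\mu_t,\nu_t)+\kappa\|\mu_t-\nu_t\|_{k,var}\big\}.$$
Lemmas \ref{L2} and \ref{L3} give $\rho(\Phi\mu,\Phi\nu)\le C\tau^\delta\rho(\mu,\nu)$, where $C$ depends only on $\Lambda$ and the data. We conclude as in step (a) of that proof. Step (c) of that proof applies too, which justifies Remark 1.2.

(b) \emph{Estimate \eqref{TV}.} Let $\kappa=0$, and let $X^i$ be the solution with initial law $\gamma^i$. Its frozen pair $(b^i,\sigma^i)$ is admissible with $R$ depending only on $N$. By \eqref{lipW},
$$\eps:=\sup_{t\le T}\W_k(\Law_{X^1_t},\Law_{X^2_t})\le C\,\W_k(\gamma^1,\gamma^2).$$
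Since $a^2-a^1=(\sigma^2-\sigma^1)(\sigma^2)^*+\sigma^1(\sigma^2-\sigma^1)^*$, assumption $(A_2)$ gives
$$\|a^2-a^1\|+\|\nabla(a^2-a^1)\|\le C\eps,\qquad|b^2-b^1|\le\eps g.$$
Let $\tau_1\le T$ be small enough for Lemmas \ref{L4} and \ref{L5}. Given $t\in(0,T]$, put $\tau:=t\wedge\tau_1$ and shift $[t-\tau,t]$ to $[0,\tau]$.

Take $f\in C_c^\infty$ with $|f|\le1$, and let $U_s:=P^1_{s,\tau}f$. By \eqref{U} and It\^o's formula,
\begin{equation}\label{Duh}
\E f(X^2_\tau)-\E f(X^1_\tau)=\E U_0(X^2_0)-\E U_0(X^1_0)+\E\int_0^\tau(L^2-L^1)U_s(X^2_s)\,\dd s.
\end{equation}
By Lemma \ref{L4}, $|\nabla U_s|\le C(\tau-s)^{-1/2}$. So the first difference on the right is at most $C\eps/\sqrt\tau$ in absolute value. Following \cite{HRW}, write the integrand in divergence form, $(L^2-L^1)U=\dv G+H$, with
$$G:=\tfrac12(a^2-a^1)\nabla U,\qquad H:=\big\{b^2-b^1-\tfrac12\dv(a^2-a^1)\big\}\cdot\nabla U.$$
The field $G$ is bounded, $\nabla G\in\tL^{q_0}_{p_0}$, and $|G_s|\le C\eps(\tau-s)^{-1/2}$. By Lemma \ref{L5}, applied to each component, $\dv G$ contributes at most $C\eps$ to \eqref{Duh}. Next, $|H_s|\le C\eps g\,(\tau-s)^{-1/2}$, and the last factor has bounded norm in $L^{r'}(0,\tau)$. So \eqref{Kr} gives the same bound for $H$.

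Taking the supremum over $f$, we obtain
$$\|P_t^*\gamma^1-P_t^*\gamma^2\|_{var}\le\frac{C\eps}{\sqrt{t\wedge\tau_1}}\le\sqrt{\frac T{\tau_1}}\;\frac{C\eps}{\sqrt t},$$
which is \eqref{TV}. The number $N$ entered only through $R$, and $R=1$ when $K_0=0$. \qed

\section{Failure of Theorem \ref{T1} without \eqref{flow}}

An unbounded $b^{(1)}$ can carry the solution through arbitrarily many unit balls, while \eqref{norm} controls only one ball at a time. Krylov's estimate then fails to be uniform in the starting point. The proof in \cite{HW} relies on this uniformity, and the conclusion itself can fail.

\begin{thm}\label{T3}
Let $d=m=k=2$, $T=1$ and $\sigma=I$. There is a drift satisfying $(A_0)$ and $(A_1)$, with $K_0=0$, for which \eqref{E} has two solutions with the same initial value and different laws. In particular, \eqref{lip} fails.
\end{thm}

\begin{proof}
(a) \emph{Moving strips.} Write $x=(y,z)$, and take $b^{(1)}(x):=(y,0)$. For $n\ge n_0$, with $n_0$ large, put
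$$y_n:=2^{17n},\quad \omega_n:=y_n^{-3},\quad S_n(t):=\{x:|y-y_n\e^t|\le2^n\},\quad f(t,\cdot):=1+\sum_n4^n1_{S_n(t)}.$$
A unit ball meets $S_n(t)$ for at most one $n$, and then for a set of times of length at most $2^{n+2}/y_n$. Hence $\|f-1\|_{\tL^8_8(1)}^8\le4\pi$. Note that $(8,8)\in\K$.

(b) \emph{Two diffusions.} Let $m_n(t):=4^n(t-2^{-n})^+$, and for $i=0,1$ let
$$\beta^i_t(x):=\sum_n1_{S_n(t)}(x)\,m_n'(t)\tanh\Big(\frac{m_n(t)z}t+i\omega_n\Big),\qquad\beta^i_0:=0.$$
Choose $Y_0$ with $\PP(Y_0=y_n)=\omega_n/\sum_{j\ge n_0}\omega_j\ge\omega_n$. Then $\E Y_0^2<\infty$. Define $X^i=(Y,Z^i)$ by
$$\dd Y_t=Y_t\,\dd t+\dd W^1_t,\qquad\dd Z^i_t=\beta^i_t(Y_t,Z^i_t)\,\dd t+\dd W^2_t,\qquad Z^i_0=0.$$
For $y$ in a bounded set, $\beta^i$ is Lipschitz in $z$. Also $|\beta^i|\le f\le C(1+|y|)$. So $X^i$ is well defined, and $\mu^i:=\Law_{X^i_\cdot}\in C([0,1];\mathscr P_2)$. Put $d_t:=\W_2(\mu^0_t,\mu^1_t)$.

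(c) \emph{A lower bound for $d_t$.} Let $E_n:=\{\sup_t|Y_t-\e^tY_0|\le2^n\}$. Since $Y_t-\e^tY_0$ is a fixed Gaussian process, $\PP(E_n^c)\le C\e^{-c4^n}$. On $E_n\cap\{Y_0=y_n\}$, the process $Z^i$ coincides with the solution of
$$\dd V_t=m_n'(t)\tanh\big(m_n(t)V_t/t+i\omega_n\big)\,\dd t+\dd W^2_t,\qquad V_0=0,$$
which is independent of $Y_0$. This is a drift of Bene\v s type \cite{Be}. Substitution in the Fokker--Planck equation shows that $V_t$ is distributed as the mixture of the normal laws $N(\pm m_n(t),t)$ with weights $\frac12(1\pm\tanh(i\omega_n))$.

Let $t\ge2^{1-n}$, so that $m_n(t)\ge2^n$. Let $A:=S_n(t)\cap\{z\ge2\}$, and let $A^+$ be its open $1$-neighbourhood. On $E_n\cap\{Y_0\ne y_n\}$ we have $X^0_t\notin A^+$. Any coupling of $\mu^1_t$ and $\mu^0_t$ gives mass at least $\mu^1_t(A)-\mu^0_t(A^+)$ to pairs at distance $\ge1$. Therefore, by Gaussian tail bounds,
$$d_t^2\ge\mu^1_t(A)-\mu^0_t(A^+)\ge\tfrac12\omega_n\tanh\omega_n-C\e^{-c4^n}\ge\tfrac14\omega_n^2.$$
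The last step holds for large $n_0$, because $C$ and $c$ do not depend on $n_0$. In particular, $d_t>0$ for all $t>0$.

Using this with $n+1$ in place of $n$, we get $d_t\ge2^{-52}\omega_n$ for $t\ge2^{-n}$. On $S_n(t)$, the difference $|\beta^1_t-\beta^0_t|$ vanishes for $t<2^{-n}$ and is always at most $4^n\omega_n$. Hence
\begin{equation}\label{gap}
|\beta^1_t-\beta^0_t|\le2^{52}f(t,\cdot)\,d_t.
\end{equation}

(d) \emph{The drift.} Set $b_0:=b^{(1)}$, and for $t>0$,
$$b_t(x,\mu):=\Big(y,\ \beta^0_t(x)+\{\beta^1_t(x)-\beta^0_t(x)\}\min\big\{1,\W_2(\mu,\mu^0_t)/d_t\big\}\Big).$$
Then $|b-b^{(1)}|\le f$. Together with \eqref{gap}, this gives $(A_0)$ and $(A_1)$ with $f_0=2^{52}f$, $f_1=1$ and $K_0=0$. Since $b_t(x,\mu^i_t)=(y,\beta^i_t(x))$, both $X^0$ and $X^1$ solve \eqref{E}. They have the same initial value, and $\mu^0_t\ne\mu^1_t$ for $t>0$.
\end{proof}

\begin{thebibliography}{99}

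\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Be} V. E. Bene\v s, \emph{Exact finite-dimensional filters for certain diffusions with nonlinear drift}, Stochastics 5 (1981), 65--92.

\bibitem{CJ} N. Champagnat, P.-E. Jabin, \emph{Strong solutions to stochastic differential equations with rough coefficients}, Ann. Probab. 46 (2018), 1498--1541.

\bibitem{CF} P.-E. Chaudru de Raynal, N. Frikha, \emph{Well-posedness for some non-linear SDEs and related PDE on the Wasserstein space}, J. Math. Pures Appl. 159 (2022), 1--167.

\bibitem{CD} G. Crippa, C. De Lellis, \emph{Estimates and regularity results for the DiPerna-Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{GL} L. Galeati, C. Ling, \emph{Stability estimates for singular SDEs and applications}, Electron. J. Probab. 28 (2023); arXiv:2208.03670.

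\bibitem{HRW} X. Huang, P. Ren, F.-Y. Wang, \emph{Probability distance estimates between diffusion processes and applications to singular McKean-Vlasov SDEs}, arXiv:2304.07562.

\bibitem{HW} X. Huang, F.-Y. Wang, \emph{Singular McKean-Vlasov (reflecting) SDEs with distribution dependent noise}, J. Math. Anal. Appl. 514 (2022), 126301; arXiv:2012.05014.

\bibitem{Ren} P. Ren, \emph{Singular McKean-Vlasov SDEs: well-posedness, regularities and Wang's Harnack inequality}, Stochastic Process. Appl. 156 (2023), 291--311. Numbering as in arXiv:2110.08846.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{XXZZ} P. Xia, L. Xie, X. Zhang, G. Zhao, \emph{$L^q(L^p)$-theory of stochastic differential equations}, Stochastic Process. Appl. 130 (2020), 5188--5211. Numbering as in arXiv:1908.01255.

\bibitem{ZY} S.-Q. Zhang, C. Yuan, \emph{A Zvonkin's transformation for stochastic differential equations with singular drift and applications}, J. Differential Equations 297 (2021), 277--319.

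\bibitem{Zhao} G. Zhao, \emph{On distribution dependent SDEs with singular drifts}, arXiv:2003.04829.

\bibitem{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974), 129--149.

\end{thebibliography}
\end{document}
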